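\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Cs}{\mathrm{C}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Per}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\,\triangle\,}
\newcommand{\cx}{\overline{x}}
\newcommand{\aopt}{\alpha_{\mathrm{opt}}}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\title{Harmonic Replacement and the Optimal Exponent\\in Massari's Regularity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
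\noindent Schmidt and Sch\"utt found that the best H\"older exponent in Massari's regularity theorem is $\frac{p-n}{p+1}$. We give a short proof, which includes the limit exponent and rests on one comparison with a harmonic function. Sharpness follows from an explicit formula valid in all dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $U\subseteq\R^n$ be open, $n\ge2$, and let $H\in\Ls^1(U)$. The subject of this note is the regularity of sets $E$ which locally minimize Massari's functional
\[
  \mathcal F_H^U(F):=\Per(F,U)-\int_{F\cap U}H\dd x\,,
\]
where $\Per(F,U)$ is the perimeter of $F$ in $U$. Building on De Giorgi's work \cite{DG} for $H\equiv0$, Massari \cite{M74,M75} proved that, if $H\in\Ls^p(U)$ with $p>n$, then $U\cap\partial E$ is a $\Cs^{1,\alpha}$ hypersurface outside a closed set of dimension at most $n-8$. His exponent is $\alpha=\frac14(1-\frac np)$, and Tamanini's theory of almost-minimizers \cite{T} doubles it. The sharp value
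\[
  \aopt:=\frac{p-n}{p+1}
\]
was discovered by Schmidt and Sch\"utt. In \cite{SS23} they proved regularity for all $\alpha<\aopt$ and gave counterexamples for all $\alpha>\aopt$. In \cite{SS25} they reached $\alpha=\aopt$ for $p<\infty$.

Both of their proofs start from Massari's theorem and improve the exponent on the regular set. The first one rotates the surface at every point with uniform control of H\"older constants, solves a Plateau problem in a cylinder, and confines the solution to a thin slab. It then gains part of the missing exponent from Tamanini's theorem, and this is repeated infinitely often. The second one applies a partial regularity theorem for general variational integrals, which is established through a Caccioppoli inequality, approximate $A$-harmonicity, and the $A$-harmonic approximation lemma.

We show that none of these tools is needed. Our starting point is the same, but we use only that the regular part of $\partial E$ is locally the graph of a $\Cs^1$ function $f$, whose gradient we may take small. On a ball of radius $r$ we replace $f$ with the harmonic function $h$ which has the same boundary values. Let $d$ be the quadratic mean of $\nabla f-\nabla h$. Up to a small error, the replacement saves area of order $r^{n-1}d^2$, and by Poincar\'e's inequality it moves a volume of order at most $r^nd$. Minimality and H\"older's inequality therefore lead to
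\[
  r^{n-1}d^2\lesssim(r^nd)^{1-\frac1p}\,,\qquad\text{that is,}\qquad d\lesssim r^{\aopt}\,.
\]
So the limit exponent appears at once, and a routine induction on scales ends the proof. The only obstacle is that $\nabla h$ need not be bounded, so that the area of the competitor cannot be expanded to second order with a small remainder. It is removed by the convexity of $\frac12|z|^2-\sqrt{1+|z|^2}$, which gives the one inequality we need without any bound on $\nabla h$; see Lemma \ref{lem:area}.

The theorem itself is not new, and the ingredients have a long history. Comparing a flat minimizing surface with a harmonic graph is De Giorgi's idea \cite{DG}. The scheme of replacement and excess decay is Campanato's \cite{C63,C65}, and it was applied to minimizers without an Euler equation in \cite{A,GG83}. The device of estimating a non-differentiable zero-order term by a power of $d$ and absorbing it goes back to Giaquinta and Giusti \cite{GG84}, who treated functionals of quadratic growth. As pointed out in \cite{SS25}, a remark in \cite{GG84} already predicts the exponent for zero-order terms with $\Ls^p$ coefficients. The insight that Massari's functional has this structure is from \cite{SS25}, which is the work closest to ours. What we contribute is a direct route from the area functional to the Laplacian, along which these classical ideas suffice.

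Finally, we shorten the proof of sharpness. In \cite{SS23} the curvature of the counterexample is obtained for $n=2$ as the divergence of an extended normal, while for general $n$ it is obtained from Barozzi's construction \cite{B}. In Section \ref{sec:examples} we keep the examples and the first of these methods, and we extend the normal by a formula which works for every $n\ge2$. Variational mean curvatures of general $\Cs^{1,\alpha}$ domains are the topic of the recent preprint \cite{SS26}. We did not have access to its text and claim no priority for this extension.

\section{Preliminaries}

\subsection{Notation and overall assumptions}

\textbf{Overall assumptions.} The set $U\subseteq\R^n$ is open, $n\ge2$, and $m:=n-1$. Points of $\R^n$ are written as $x=(\cx,x_n)\in\R^m\times\R$. All balls $\B_r(y)$ are open balls in $\R^m$, and $\B_r:=\B_r(0)$. Constants $c$ may change from line to line. We abbreviate
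\[
  A(z):=\sqrt{1+|z|^2}\qquad\text{for }z\in\R^m\,.
\]

\noindent\textbf{Means and excess.} For $v\in\Ls^2(\B_r(y);\R^m)$ we set
\[
  \|v\|_{y,r}:=\bigg(\fint_{\B_r(y)}|v|^2\bigg)^{\frac12}\,,\qquad
  \Phi(v;y,r):=\min_{\xi\in\R^m}\|v-\xi\|_{y,r}\,.
\]
The minimum is attained at the mean value $(v)_{y,r}$ of $v$ on $\B_r(y)$.

\subsection{The perimeter and variational mean curvatures}

We refer to \cite{AFP,G} for sets of finite perimeter. If $\Per(E,U)<\infty$, then $\partial^\ast\!E$ denotes the reduced boundary and $\nu_E$ the outward unit normal. We have $\Per(E,U)=\mathcal H^{n-1}(\partial^\ast\!E\cap U)$ and
\begin{equation}\label{eq:gauss}
  \int_{E\cap U}\Div X\dd x=\int_{\partial^\ast\!E\cap U}X\cdot\nu_E\dd\mathcal H^{n-1}
\end{equation}
for continuous $X\in\W^{1,1}(U;\R^n)$ with compact support in $U$. For a ball $B\subseteq\R^m$ and $w\in\W^{1,1}(B)$, the perimeter of the subgraph is given by
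\begin{equation}\label{eq:subgraph}
  \Per\big(\{x\in B\times\R:x_n<w(\cx)\},B\times\R\big)=\int_BA(\nabla w)\,;
\end{equation}
see \cite[Theorem 14.6]{G}. In statements about $\partial E$, the set $E$ is identified with the set of its points of density $1$.

\begin{definition}[Variational mean curvature]
Let $E$ have finite perimeter in $U$. A function $H\in\Ls^1(U)$ is a \textbf{variational mean curvature} of $E$ in $U$ if $\mathcal F_H^U(E)\le\mathcal F_H^U(F)$ for all measurable $F$ with $E\sd F\Subset U$.
\end{definition}

If in addition $H\in\Ls^p(U)$, then H\"older's inequality gives
\begin{equation}\label{eq:minimality}
  \Per(E,U)-\Per(F,U)\le\|H\|_{\Ls^p(U)}\,|E\sd F|^{1-\frac1p}\qquad\text{whenever }E\sd F\Subset U\,.
\end{equation}

\subsection{Regularity theorems}

We need only the qualitative part of \cite[Theorems 3.1 and 3.2]{M75} (see also \cite[Theorem 3.6]{GM}), in which no H\"older exponent occurs.

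\begin{theo}[Massari's regularity theorem; $\Cs^1$ version]\label{thm:massari}
Let $p\in(n,\infty]$, and let $E$ have a variational mean curvature $H\in\Ls^p(U)$ in $U$.
\begin{enumerate}[label=\rm\roman*)]
\item Each point of $U\cap\partial^\ast\!E$ has a neighborhood in which, after a rigid motion, $E$ is the subgraph and $\partial E=\partial^\ast\!E$ is the graph of a $\Cs^1$ function.
\item The set $U\cap(\partial E\setminus\partial^\ast\!E)$ is empty if $n\le7$. If $n\ge8$, it is $\mathcal H^s$-negligible for all $s>n-8$.
\end{enumerate}
\end{theo}

We also use Campanato's criterion \cite{C63}. For continuous functions its proof takes only a few lines, which we recall.

\begin{lemma}[Campanato's criterion]\label{lem:campanato}
Let $\alpha\in(0,1]$, and let $v\colon\B_{2R}\to\R^m$ be continuous with $\Phi(v;y,r)\le Kr^\alpha$ for all $y\in\B_R$ and $r\in(0,R]$. Then $v$ is $\alpha$-H\"older continuous on $\B_{R/2}$.
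\end{lemma}

\begin{proof}
We have $|(v)_{y,r/2}-(v)_{y,r}|\le2^mKr^\alpha$. Summation over the radii $2^{-k}r$ yields $|v(y)-(v)_{y,r}|\le cKr^\alpha$, and hence $\fint_{\B_r(y)}|v-v(y)|\le cKr^\alpha$. For distinct $y,z\in\B_{R/2}$ put $r:=|y-z|$. Averaging $|v(y)-v(z)|\le|v-v(y)|+|v-v(z)|$ over $\B_{r/2}(\frac{y+z}2)\subseteq\B_r(y)\cap\B_r(z)$ gives $|v(y)-v(z)|\le cKr^\alpha$.
\end{proof}

\section{\boldmath Optimal \texorpdfstring{$\Cs^{1,\alpha}$}{C(1,alpha)} regularity}

\subsection{Two lemmas on the harmonic replacement}

In this subsection we fix a ball $B=\B_r(y)$ and $f\in\Cs^1(\overline B)$. The harmonic replacement of $f$ is the unique harmonic function $h\in f+\W^{1,2}_0(B)$. It satisfies $\sup_B|h|\le\sup_B|f|$ by the maximum principle. We write
\begin{equation}\label{eq:d-D}
  d:=\|\nabla f-\nabla h\|_{y,r}\,,\qquad D:=\fint_B\big(A(\nabla f)-A(\nabla h)\big)\,.
\end{equation}
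Since $f-h\in\W^{1,2}_0(B)$, the field $\nabla f-\nabla h$ is orthogonal in $\Ls^2(B;\R^m)$ to $\nabla h$ and to all constants. Therefore
\begin{equation}\label{eq:pythagoras}
  \|\nabla f-\xi\|_{y,r}^2=\|\nabla h-\xi\|_{y,r}^2+d^2\qquad\text{for all }\xi\in\R^m\,.
\end{equation}
The first lemma is classical.

\begin{lemma}[Excess decay up to the comparison error]\label{lem:decay}
For all $\theta\in(0,1)$ we have
\[
  \Phi(\nabla f;y,\theta r)\le\theta\,\Phi(\nabla f;y,r)+\theta^{-\frac m2}d\,.
\]
\end{lemma}

\begin{proof}
Expand $\nabla h$ around $y$ into homogeneous harmonic polynomials. Terms of different degree are orthogonal on balls centered at $y$, so $\Phi(\nabla h;y,\rho)^2=\sum_{k\ge1}a_k\rho^{2k}$ for $\rho\le r$, with $a_k\ge0$. Together with \eqref{eq:pythagoras} this shows
\[
  \Phi(\nabla h;y,\theta r)\le\theta\,\Phi(\nabla h;y,r)\le\theta\,\Phi(\nabla f;y,r)\,.
\]
As $\|\nabla f-\nabla h\|_{y,\theta r}\le\theta^{-m/2}d$, the triangle inequality completes the proof.
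\end{proof}

The second lemma bounds $d$ by the area which the replacement saves.

\begin{lemma}[Area saved by the harmonic replacement]\label{lem:area}
If\/ $|\nabla f|\le\delta$ on $B$, then
\[
  d^2\le2D+3\delta^2\,\Phi(\nabla f;y,r)\,d\,.
\]
\end{lemma}

\begin{proof}
Let $Q(z):=\frac12|z|^2-A(z)$. Each eigenvalue of $\nabla^2Q(z)$ equals $1-A(z)^{-1}$ or $1-A(z)^{-3}$ and thus lies in $[0,\frac32|z|^2]$. Hence $Q$ is convex on all of $\R^m$, and $\nabla Q$ is $\frac32\delta^2$-Lipschitz on $\{|z|\le\delta\}$. Put $\xi:=(\nabla f)_{y,r}$, so that $|\xi|\le\delta$. We use in turn \eqref{eq:pythagoras} with the zero vector, the convexity of $Q$, and $\int_B(\nabla f-\nabla h)=0$, and we obtain
\begin{align*}
  \tfrac12d^2-D
  &=\fint_B\big(Q(\nabla f)-Q(\nabla h)\big)\\
  &\le\fint_B\nabla Q(\nabla f)\cdot(\nabla f-\nabla h)\\
  &=\fint_B\big(\nabla Q(\nabla f)-\nabla Q(\xi)\big)\cdot(\nabla f-\nabla h)
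  \le\tfrac32\delta^2\,\|\nabla f-\xi\|_{y,r}\,d\,.\qedhere
\end{align*}
\end{proof}

\subsection{Regularity with the optimal exponent}

The following statement contains \cite[Theorem 3.3]{SS23} as well as the limit case from \cite[Theorem 1.5]{SS25}.

\begin{theo}[Massari's regularity theorem with optimal exponent]\label{thm:main}
In Theorem \ref{thm:massari} one may replace $\Cs^1$ with $\Cs^{1,\alpha}$, for all\/ $0<\alpha\le\frac{p-n}{p+1}$ if $p<\infty$, and for all\/ $0<\alpha<1$ if $p=\infty$.
\end{theo}

\begin{proof}
Only part i) is affected. It is a local statement, and a bounded function lies locally in every $\Ls^p$. So we may assume $p<\infty$ and $\alpha=\frac{p-n}{p+1}$. We define $\theta\in(0,1)$ and $\delta\in(0,\frac12)$ by
\begin{equation}\label{eq:constants}
  \theta^{1-\alpha}=\tfrac14\,,\qquad6\delta^2=\theta^{1+\frac m2}\,.
\end{equation}

\emph{Step 1. A flat graph.}
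By a rigid motion we move a given point of $U\cap\partial^\ast\!E$ to the origin and arrange $\nu_E(0)=e_n$. Theorem \ref{thm:massari} and the implicit function theorem provide $R>0$ and $f\in\Cs^1(\overline{\B_{2R}})$ with $f(0)=0$ and $|\nabla f|\le\delta$ such that
\[
  Z:=\B_{2R}\times(-2R,2R)\Subset U\,,\qquad E\cap Z=\{x\in Z:x_n<f(\cx)\}\,.
\]
In particular, $|f|\le R$. We fix $y\in\B_R$ and write $\Phi(r):=\Phi(\nabla f;y,r)$ for $r\in(0,R]$. The constants $c,c_1$ below depend only on $n$, $p$, and $\|H\|_{\Ls^p(U)}$.

\medskip

\emph{Step 2. Comparison.}
Let $h$ be the harmonic replacement of $f$ on $B=\B_r(y)$, and let $d$ and $D$ be as in \eqref{eq:d-D}. Extended by $f$, the function $h$ lies in $\W^{1,2}(\B_{2R})$ and satisfies $|h|\le R$. Hence
\[
  F:=(E\setminus Z)\cup\{x\in Z:x_n<h(\cx)\}
\]
fulfills $E\sd F\Subset Z$ and $|E\sd F|=\int_B|f-h|$. Moreover, \eqref{eq:subgraph} gives $\Per(E,U)-\Per(F,U)=|B|D$. Poincar\'e's inequality in $\W^{1,2}_0(B)$ shows $\int_B|f-h|\le cr^nd$, and so \eqref{eq:minimality} yields
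\[
  D\le c\,r^{-m}(r^nd)^{1-\frac1p}=c\,r^{1-\frac np}d^{1-\frac1p}\,.
\]
If $d>6\delta^2\Phi(r)$, then Lemma \ref{lem:area} gives $d^2\le4D$. It follows that $d^{1+\frac1p}\le cr^{1-\frac np}$, which means $d\le cr^\alpha$. Thus in every case
\begin{equation}\label{eq:comparison}
  d\le6\delta^2\Phi(r)+cr^\alpha\,.
\end{equation}

\emph{Step 3. Conclusion.}
Lemma \ref{lem:decay}, \eqref{eq:comparison}, and \eqref{eq:constants} combine to
\[
  \Phi(\theta r)\le2\theta\,\Phi(r)+c_1r^\alpha=\tfrac12\theta^\alpha\Phi(r)+c_1r^\alpha\qquad\text{for }r\in(0,R]\,.
\]
Let $K:=\max\{(\theta R)^{-\alpha},2c_1\theta^{-\alpha}\}$. The bound $\Phi(r)\le Kr^\alpha$ holds for $r\in[\theta R,R]$ because $\Phi\le\delta\le1$, and by the last display it passes from $r$ to $\theta r$. Hence it holds for all $r\in(0,R]$. Since $K$ does not depend on $y\in\B_R$, Lemma \ref{lem:campanato} gives $f\in\Cs^{1,\alpha}(\B_{R/2})$.
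\end{proof}

\begin{rem}[Bounded curvature in the plane]
The argument also yields the $\Cs^{1,1}$ regularity for $n=2$, $p=\infty$ recorded in \cite[Proposition 3.6]{SS23}. Indeed, Steps 1 and 2 with $\delta=\frac13$ give \eqref{eq:comparison} with $\alpha=1$. Since $m=1$, the function $h$ is affine on $B$ with slope $(f')_{y,r}$, so $d=\Phi(r)$. Thus \eqref{eq:comparison} implies $\Phi(r)\le3cr$, and Lemma \ref{lem:campanato} applies.
\end{rem}

\section{Sharp counterexamples}\label{sec:examples}

\subsection{An explicit extension of the normal}

We rely on a known calibration argument; compare \cite[Lemma 1.3]{GMT} and \cite[Proposition 4.1]{SS23}.

\begin{lemma}[Curvature from an extended normal]\label{lem:calibration}
Let $E$ have finite perimeter in $U$. Let $V\in\W^{1,1}(U;\R^n)$ be continuous, with $|V|\le1$ on $U$ and $V=\nu_E$ on $U\cap\partial^\ast\!E$. Then $\Div V$ is a variational mean curvature of $E$ in $U$.
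\end{lemma}

\begin{proof}
Let $\Per(F,U)<\infty$ and $E\sd F\Subset U$. Choose $\zeta\in\Cs^\infty_{\mathrm{cpt}}(U)$ with $\zeta\ge0$ and $\zeta=1$ near the closure of $E\sd F$. Applying \eqref{eq:gauss} to $\zeta V$ on both sets, we find
\[
  \int_{E\cap U}\Div V\dd x-\int_{F\cap U}\Div V\dd x
  \ge\int_{\partial^\ast\!E}\zeta\dd\mathcal H^{n-1}-\int_{\partial^\ast\!F}\zeta\dd\mathcal H^{n-1}\,.
\]
The right-hand side equals $\Per(E,U)-\Per(F,U)$, because the two reduced boundaries agree in $U\cap\{\zeta\ne1\}$.
\end{proof}

\begin{prop}[Curvature of a graph with one exceptional point]\label{prop:extension}
Let $\gamma,M>0$, and let $g\in\Cs^2(\B_1\setminus\{0\})$ satisfy
\begin{equation}\label{eq:g}
  0<|g(y)|\le|y|^{1+\gamma}\,,\qquad|y|\,|\nabla g(y)|+|y|^2|\nabla^2g(y)|\le M|g(y)|\,.
\end{equation}
Set $g(0):=0$ and $U:=\B_1\times(-1,1)$. Then $E_g:=\{x\in U:x_n<g(\cx)\}$ has a variational mean curvature $H$ in $U$ such that
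\begin{equation}\label{eq:H}
  \int_U|H|^p\dd x\le c(n,p,M)\int_{\B_1}\frac{|g(y)|^{p+1}}{|y|^{2p}}\dd y\qquad\text{for all }p\in[1,\infty)\,.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. The vector field.}
By \eqref{eq:g}, the function $g$ is $\Cs^1$ on $\B_1$, with bounded gradient and $\nabla g(0)=0$. Let $\nu=(\overline\nu,\nu_n):=(-\nabla g,1)/A(\nabla g)$, regarded as a function on $U$ which does not depend on $x_n$. Fix $\chi\in\Cs^\infty_{\mathrm{cpt}}((-2,2))$ with $0\le\chi\le1$ and $\chi(1)=1$, and define
\[
  V:=\eta\,\nu+(1-\eta)\,e_n\,,\qquad\text{where }\eta(x):=\chi\bigg(\frac{x_n}{g(\cx)}\bigg)
\]
for $\cx\ne0$ and $\eta(x):=0$ for $\cx=0$. Then $|V|\le1$, and $V=\nu_{E_g}$ on the graph of $g$. The field $V$ is $\Cs^1$ on $U\setminus\{0\}$, and it is continuous at $0$ because $\nu(0)=e_n$. On $U\setminus\{0\}$ its derivative vanishes outside $S:=\{x\in U:|x_n|<2|g(\cx)|\}$.

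\medskip

\emph{Step 2. Its divergence.}
On $S$ put $t:=|\cx|$ and $s:=|g(\cx)|/t\le1$. From \eqref{eq:g} we read off
\[
  |\overline\nu|\le cs\,,\quad|1-\nu_n|\le cs^2\,,\quad|\nabla\nu|\le\frac{cs}t\,,\quad
  |\nabla_{\cx}\eta|\le\frac ct\,,\quad|\partial_n\eta|\le\frac c{st}\,.
\]
As $|x|\le3t$ on $S$, we get $|\nabla V|\le c/|x|$, and since $n\ge2$ this implies $V\in\W^{1,1}(U;\R^n)$. By Lemma \ref{lem:calibration},
\[
  H:=\Div V=\eta\Div\nu+\nabla_{\cx}\eta\cdot\overline\nu+(\nu_n-1)\,\partial_n\eta
\]
is a variational mean curvature of $E_g$ in $U$. On $S$ each of the three terms is at most $cs/t=c|g(\cx)|/|\cx|^2$ in modulus. The vertical section of $S$ over $\cx$ has length at most $4|g(\cx)|$, so Fubini's theorem gives \eqref{eq:H}.
\end{proof}

\subsection{The examples in all dimensions}

\begin{theo}[Failure of regularity above the optimal exponent]\label{thm:sharp}
Let $\beta\in(0,1)$, and let $g(y)=|y|^{1+\beta}$ or, for $n=2$, alternatively $g(y)=y|y|^\beta$. Then $\partial E_g$ is $\Cs^{1,\beta}$ in $U=\B_1\times(-1,1)$, but is not $\Cs^{1,\alpha}$ near $0$ for any $\alpha>\beta$. Moreover, $E_g$ has a variational mean curvature in $U$ which lies in $\Ls^p(U)$ for all $p\in[1,\infty)$ with $\beta>\frac{p-n}{p+1}$.
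\end{theo}

\begin{proof}
Clearly $g$ is $\Cs^{1,\beta}$ and satisfies \eqref{eq:g}. If its graph were a $\Cs^{1,\alpha}$ hypersurface near $0$, its distance $|g(y)|$ from the tangent plane would be $O(|y|^{1+\alpha})$, which is false for $\alpha>\beta$. In polar coordinates the right-hand side of \eqref{eq:H} is a multiple of $\int_0^1t^{\beta(p+1)-(p-n)-1}\dd t$, and this is finite exactly when $\beta>\frac{p-n}{p+1}$.
\end{proof}

Given $n<p<\infty$ and $\alpha\in(\aopt,1]$, any choice of $\beta\in(\aopt,\alpha)$ now shows that Theorem \ref{thm:main} fails with the exponent $\alpha$.

\begin{rem}[Closed surfaces]
The bounded convex set $E$ of \cite[Theorem 4.3]{SS23} is covered as well. Near $0$ it is the supergraph of $|y|^{1+\beta}$, and elsewhere its boundary is $\Cs^{1,1}$. Near $0$ take $V_0:=-V$, with $V$ from the proof of Proposition \ref{prop:extension}. Cover the rest of $\partial E$ by finitely many cylinders in which it is a $\Cs^{1,1}$ graph, and in each of them extend $\nu_E$ constantly in the axial direction to a Lipschitz unit field $V_i$. Choose smooth cut-offs $\zeta_i\ge0$ subordinate to this cover, with $\sum_i\zeta_i\le1$ and equality on $\partial E$. Then Lemma \ref{lem:calibration} applies to $\sum_i\zeta_iV_i$ in every open set, and the divergence of this field is in $\Ls^p(\R^n)$ whenever $\beta>\frac{p-n}{p+1}$.
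\end{rem}

\phantomsection
\end{document}
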